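\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsfonts,latexsym}

\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\trace}{\textrm{Tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\newtheorem{Def}{Definition}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Pro}{Proposition}

\begin{document}

\title{Parallel Hamiltonian Computers in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take an array of $n=L^D$ quantum cells, and a quantum cellular automaton to be run on it. Now remove the external clock, so that all that is left is a local, time-independent Hamiltonian. Can the cells still work in parallel? Margolus showed in 1990 that they can when $D=1$, by making the rate of computation a conserved quantity, and he left higher dimensions open. We show that for every $D\geq 2$, any automaton can be run to global error $\eps$ with a slowdown of only $O(\log(n/\eps))$, for times up to order $L^2$. The cells are finite, the couplings are bounded, and neither depends upon $n$ or $\eps$. We also show that Margolus's exact mechanism is confined to one dimension: with bounded couplings, no local conservation law can sustain more than $O(L^{-(D-1)/2})$ updates per cell and unit time. With one rotor per cell and unbounded couplings, it works in every dimension. Both constructions rest upon the decomposition of causal unitary operators into commuting local gates.
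\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\begin{center}
{\em Clocked versus autonomous.}
\end{center}

A circuit is clocked: something outside of it says when each gate should act. A closed physical system is autonomous: it has one Hamiltonian, and any clock it uses must be part of it. Benioff and Feynman \cite{Benioff,Feynman,Peres} showed that autonomous quantum systems can compute, and in Feynman's model they do so at a steady rate. These machines are serial, however. They perform one gate at a time, whatever their size.

Margolus asked for a parallel version, in which the number of gates per unit time is proportional to the number of cells \cite{Margolus86}. He let each cell keep its own time, and wait for its neighbours whenever it got ahead of them. In one dimension he proved that the resulting rate of computation commutes with the Hamiltonian, so that a machine which starts at full speed keeps it. He left open the problem of achieving full parallelism in more than one dimension \cite{Margolus90}.

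Later constructions either keep the active region one-dimensional \cite{Janzing,GTV,LloydTerhal}, or supply each cell with a clock whose size grows with the computation \cite{Mooney}. To our knowledge the problem has remained open for cells of a fixed size.

\begin{center}
{\em Trains of strings.}
\end{center}

Margolus's one-dimensional clock can be drawn as an elastic string that slides across a plane. Let it trigger a gate at every cell it passes over. A single string keeps only $L$ cells busy, so we send many, one behind the other. In dimension three or more, we send a separate train of strings through each plane of the array.

Two things could go wrong. First, the strings wiggle and the planes are not coordinated, so the gates get triggered in a superposition of many orders. This is where we use the idea of Arrighi and Martiel \cite{AM}, which goes back to \cite{ANW}. Conjugating local marks by a causal unitary operator produces local gates that implement it and that {\em commute}. Within one layer, order is then irrelevant. Second, the strings might collide, after which we would lose control of their motion. But a string can be prepared so that it stays straight up to a logarithm. Strings that start a logarithm apart then hardly ever meet.

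\begin{center}
{\em Motivations and results.}
\end{center}

A local Hamiltonian on a lattice can be simulated for time $T$ by a nearest-neighbour circuit of depth $O(T\log(nT/\eps))$ \cite{HHKL,Shen}. Margolus's problem asks for the converse. Does a fixed piece of matter, left to itself, compute as fast as a clocked array? Our answer has three parts.

With finite cells and bounded couplings it does, up to one logarithm. For any causal unitary $U$ we build a finite-range Hamiltonian $H$ and a clock state $\chi$ such that
$$e^{-itH}\,\chi\otimes\phi\;\approx\;\chi'\otimes(U\otimes U^\dagger)^T\phi$$
at regularly spaced times $t=O(T\log(n/\eps))$, up to order $L^2$ (Theorem \ref{th:main}).

The logarithm cannot be removed by Margolus's method. For $D\geq 2$, any such computer can be brought to a halt with a negligible change in all of its conserved densities. Hence no rate proportional to $n$ is conserved, or enforced by something that is (Theorem \ref{th:halt}).

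With unbounded couplings the obstruction disappears, and the rate can be exactly conserved in every dimension (Theorem \ref{th:rotor}).

\begin{center}
{\em Plan.}
\end{center}

Sec. \ref{sec:prelim} recalls the commuting gates, and Sec. \ref{sec:times} uses them to let each cell keep its own time. Sec. \ref{sec:strings} studies a single string, and Sec. \ref{sec:belt} assembles the machine. The main theorem is proved in Sec. \ref{sec:main}. Sec. \ref{sec:rates} deals with conserved rates. Secs \ref{sec:summary} and \ref{sec:landscape} discuss what remains open, and related work.

\section{Mathematical preliminaries}\label{sec:prelim}

Let $D\geq 2$, let $L\geq 4$ be even, and let $\Lambda=\{0,\ldots,L-1\}^D$ and $n=L^D$. Two cells are {\em neighbours} if each of their coordinates differs by at most one. In particular a cell is its own neighbour. Each cell holds a {\em data} register $\mathbb{C}^q$.

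\begin{Def}[Automaton]
An {\em automaton} is a unitary operator $U$ over the data such that, whenever $A$ acts upon a cell $u$, the operator $U^\dagger AU$ acts upon the neighbours of $u$.
\end{Def}
{\em Comment}. A larger radius reduces to this case by grouping cells, and periodic boundaries by folding. Translation invariance is not required. Nor do we assume that $U$ is a finite-depth circuit, which in three dimensions it need not be, even up to shifts \cite{KLH,Yang}.

We give each cell a second register $\mathbb{C}^q$, its {\em mirror}, and write $\cK$ for the space of all data and mirrors.

\begin{Def}[Marks and gates]
The {\em mark} $\mu_u$ swaps the data of $u$ with its mirror. We let
$$K_u=(U^\dagger\otimes I)\,\mu_u\,(U\otimes I),\qquad \UU=U\otimes U^\dagger.$$
\end{Def}

The following is the fixed-graph case of the structure theorem of \cite{AM}, see also \cite{ANW}.

\begin{Pro}[Commuting gates]\label{pro:gates}
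The $K_u$ are commuting Hermitian involutions, and so are the $\mu_u$. Moreover $[K_u,\mu_v]=0$ unless $u$ and $v$ are neighbours, and $(\prod\mu_u)(\prod K_u)=\UU$.
\end{Pro}
\noindent\textbf{Proof.} The first claim is clear for the marks, and is preserved by conjugation. Write $\mu_u=\sum_{ij}\ket{i}\bra{j}\otimes\ket{j}\bra{i}$. This shows that $K_u$ acts only upon the data of the neighbours of $u$ and the mirror of $u$. Finally $S=\prod\mu_u$ is the global swap, and $S(U^\dagger\otimes I)S(U\otimes I)=U\otimes U^\dagger$.~\hfill$\Box$

\section{Local times}\label{sec:times}

One step of $\UU$ thus consists of two {\em ticks}. For $m\in\Z$, tick $m$ at cell $u$ is the gate $G_{u,m}=K_u$ if $m$ is odd, and $G_{u,m}=\mu_u$ if $m$ is even. Sec. \ref{sec:rates} will also need fractions of a tick. So we set $G^s=e^{-i\pi s(I-G)/2}$, and fix a smooth function $\theta$ which equals $0$ on $(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$.

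\begin{Def}[Partial evolution]
For {\em local times} $h\in[0,\infty)^\Lambda$, let $W(h)=\cdots W_3W_2W_1$, where
$$W_m=\prod_u G_{u,m}^{\,\theta(h_u-m+1)}.$$
Adding $2$ to all local times gives $W(h+2)=W(h)\UU$. We use this relation to extend $W$ to $\R^\Lambda$.
\end{Def}
In particular $W(h)=\UU^T$ when all local times equal $2T$. The next proposition says that a cell may be advanced on its own, so long as no neighbour has started a later tick. Let
$$A_u(h_u)=\frac{\pi}{2}\sum_{m\in\Z}\theta'(h_u-m+1)\,(I-G_{u,m}).$$

\begin{Pro}[Local updates]\label{pro:update}
If $h_u\in[m-1,m]$, and $h_v\leq m+\frac13$ for all neighbours $v$ of $u$, then
$$\partial_uW(h)=-iA_u(h_u)W(h).$$
In particular, if $h$ is integer-valued, $h_u=m-1$, and $h_v\leq m$ for all neighbours $v$, then raising $h_u$ by one multiplies $W(h)$ by $G_{u,m}$ on the left.
\end{Pro}
\noindent\textbf{Proof.} By periodicity we may assume that $h>0$. The only factor of $W(h)$ that varies with $h_u$ is the power of $G_{u,m}$. It commutes with the rest of $W_m$. Now take a factor indexed by $(v,m')$ with $m'>m$. If $v$ is a neighbour of $u$, this factor is the identity, since $h_v-m'+1\leq\frac13$. Otherwise it commutes with $G_{u,m}$ by Proposition \ref{pro:gates}. So the varying factor can be moved to the far left.~\hfill$\Box$

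\section{Strings}\label{sec:strings}

We now set the automaton aside and build the clock. Its basic part is Margolus's one-dimensional clock.

\begin{Def}[String]
A {\em string} is a function $z:\Z_L\to\Z$ such that $\hat z(x)=2z(x)+(x\bmod 2)$ changes by $\pm1$ from each $x$ to $x+1$. Its {\em shape} $S(z)\subset\Z_L$ is the set of the $L/2$ points $x$ at which the change is $-1$. Its {\em area} is $a(z)=\sum_xz(x)$.

Strings form the orthonormal basis of a Hilbert space. Over this space, $F_x$ raises $z(x)$ by one if the result is a string, and gives zero otherwise. We let $F=\sum_xF_x$ and $H_{\rm str}=i(F-F^\dagger)$.
\end{Def}
Each term $i(F_x-F_x^\dagger)$ has norm one. The value $z(x)$ can go from $y$ to $y+1$, or back, exactly when
\begin{equation}
z(x-1)=z(x+1)=y+(x\bmod 2).\label{eq:flip}
\end{equation}
Raising it moves one point of the shape one step to the right, onto a vacant site. The shape therefore behaves as a gas of free fermions, as is well-known \cite{Margolus90,Janzing,GTV}. We use their Fermi sea,
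$$\Psi(S)=\prod_{\{s,s'\}\subset S}\big|\sin\big(\pi(s-s')/L\big)\big|,$$
and for $a\in\Z$ we let
$$\ket{a}=\sum_{z:\,a(z)=a}\Psi(S(z))\,\ket{z}.$$
We also set $\lambda=1/\sin(\pi/L)$ and $c=2\lambda/L$. Notice that $2/\pi\leq c\leq 1$.

\begin{Pro}[Sliding]\label{pro:slide}
We have $F\ket{a}=\lambda\ket{a+1}$ and $F^\dagger\ket{a+1}=\lambda\ket{a}$. All the $\ket{a}$ have the same norm.
\end{Pro}
\noindent\textbf{Proof.} Let $M=L/2$, and $k_j=\frac{2\pi}{L}(j-\frac{M+1}{2})$ for $1\leq j\leq M$. The Vandermonde formula gives
$$\det(e^{ik_js_l})=(2i)^{M(M-1)/2}\prod_{l<l'}\sin\big(\pi(s_{l'}-s_l)/L\big).$$
For integers $s_1\leq\cdots\leq s_M\leq s_1+L$, this product of sines is $\Psi(\{s_l\})$ if the points are distinct modulo $L$, and zero otherwise. Start from distinct points, replace $s_l$ by $s_l\pm1$, and sum over $l$. On the right-hand side, this sums $\Psi$ over the allowed moves in the chosen direction. On the left-hand side, it multiplies the determinant by $\sum_je^{\pm ik_j}=\lambda$. Both identities follow. Finally, $\bra{a+1}F\ket{a}$ is $\lambda$ times the squared norm of either vector.~\hfill$\Box$\\

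So the area performs a quantum walk on the line, whilst the shape stays in the Fermi sea. Next we check that such a string is nearly straight. We rely on the following fact \cite{HKPV}. Let $\varphi_1,\ldots,\varphi_M$ be orthonormal functions on a finite set, and let $\Gamma$ be the projector onto their span. Draw an $M$-element subset $\{s_l\}$ with probability $|\det\varphi_j(s_l)|^2$. Then the number of its points in a set $I$ is distributed as a sum of independent Bernoulli variables, whose parameters are the eigenvalues of $\Gamma$ restricted to $I$.

\begin{Pro}[Straightness]\label{pro:straight}
Measure $z$ in the normalized state $\ket{a}$. For all $s\geq0$,
$$\Pr\big[\max_x|z(x)-a/L|>s+1\big]\leq 2L^4e^{-s}.$$
\end{Pro}
\noindent\textbf{Proof.} First draw $S$ with probability proportional to $\Psi(S)^2$. The above fact applies, with $\varphi_j(x)=e^{ik_jx}/\sqrt L$ for $0\leq x<L$. The diagonal entries of $\Gamma$ are $\frac12$. Its entries at cyclic distance $d\geq1$ have modulus at most $1/(L\sin(\pi d/L))\leq 1/(2d)$.

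Let $I$ be an arc. At most $2d$ pairs at distance $d$ have one point inside $I$ and the other outside. So $X=|S\cap I|-|I|/2$ has mean zero, and variance
$$\sigma^2=\sum_{x\in I,\,x'\notin I}|\Gamma_{xx'}|^2\leq\sum_{d=1}^{L/2}\frac{1}{2d}\leq\ln L.$$
Apply $e^\xi\leq1+\xi+\xi^2$, valid for $|\xi|\leq1$, to each centred Bernoulli variable. This gives $\E\,e^{\pm X}\leq e^{\sigma^2}\leq L$. There are at most $L^2$ arcs, so some arc has $|X|>s$ with probability at most $2L^3e^{-s}$.

A shape determines a string up to an additive integer, and hence determines its area modulo $L$. Measuring $\ket{a}$ amounts to conditioning $S$ upon this residue. By Proposition \ref{pro:slide} each residue has probability $1/L$, so conditioning costs a factor of at most $L$. Finally, $\hat z$ changes by $-2X$ along an arc. If $|X|\leq s$ for all arcs, then any two values of $z$ differ by at most $s+\frac12$, and their mean is $a/L$.~\hfill$\Box$\\

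It remains to launch a wave packet in the area, as Feynman did with his cursor \cite{Feynman,Peres}.

\begin{Pro}[Rigid motion]\label{pro:rigid}
There is a unit vector $\psi$ such that, for all $0\leq t\leq L^2$ and $s\geq0$, measuring $z$ in $e^{-itH_{\rm str}}\psi$ gives
$$\Pr\big[\max_x|z(x)-ct|>2s+1\big]\leq5L^4e^{-s}.$$
\end{Pro}
\noindent\textbf{Proof.} Normalize the $\ket{a}$. Let $R=2L^2$ and
$$\psi=Z^{-1/2}\sum_{|a|\leq R}4^{-R}\binom{2R}{R+a}\ket{a},$$
where $Z=16^{-R}\binom{4R}{2R}\geq1/(4R+1)\geq1/(9L^2)$. By Proposition \ref{pro:slide} the state at time $t$ is $\sum_af_t(a)\ket{a}$, with $\partial_tf_t(a)=\lambda(f_t(a-1)-f_t(a+1))$. Hence
$$\sum_af_t(a)\zeta^a=Z^{-1/2}\Big(\frac{\zeta+2+\zeta^{-1}}{4}\Big)^Re^{\lambda t(\zeta-\zeta^{-1})}.$$
Put $\zeta=e^{\eta+i\kappa}$ with $\eta=\pm1/(2L)$, and let $b=4\lambda t\sinh\eta$. The squared modulus of the right-hand side is
\begin{align*}
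&Z^{-1}\Big(\frac{\cosh\eta+\cos\kappa}{2}\Big)^{2R}e^{b\cos\kappa}\\
&\qquad\leq Z^{-1}e^{R(\cosh\eta-1)+b-(R+b)(1-\cos\kappa)}.
\end{align*}
Since $\lambda\leq L/2$ and $t\leq L^2$, we have $|b|\leq R$, so the last term of the exponent can be dropped. Moreover $R(\cosh\eta-1)\leq R\eta^2=\frac12$, and $|b-4\lambda t\eta|\leq4\lambda t|\eta|^3\leq\frac14$. Averaging over $\kappa$, Parseval's identity yields
$$\sum_a|f_t(a)|^2e^{\pm(a/L-ct)}\leq9e^{3/4}L^2\leq20L^2.$$
So $|a/L-ct|>s$ has probability at most $40L^2e^{-s}$. Add to this the bound of Proposition \ref{pro:straight}, and use $L\geq4$.~\hfill$\Box$

\section{The belt}\label{sec:belt}

The strings have to come from somewhere, and to go somewhere afterwards. We therefore double the array in one direction and close it up, like a conveyor belt.

\begin{Def}[Belt]
The {\em belt} is the set of cells
$$(x,y,w)\in\Z_L\times\Z_{2L}\times\{0,\ldots,L-1\}^{D-2}.$$
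Those with $0\leq y<L$ are identified with $\Lambda$. The others are {\em idle}, and for these we set $G_{u,m}=I$. Every cell of the belt holds a three-state {\em clock} register, which is either empty or contains a token of colour $1$ or $2$.

We call $p=(x,w)$ a {\em column}, and write cells as $(p,y)$. Two columns are {\em adjacent} if each of their coordinates differs by at most one, with $x$ taken modulo $L$. This includes the case when they are equal.
\end{Def}

\begin{Def}[Hamiltonian]\label{def:H}
Let $u=(p,y)$ with $p=(x,w)$, and let $m\in\{1,2\}$. The operator $f_{u,m}$ moves a token of colour $m$ from $(p,y)$ to the empty cell $(p,y+1)$, provided that:
\begin{itemize}
\item[(i)] both cells $(x\pm1,\,y+(x\bmod2),\,w)$ hold colour $m$;
\item[(ii)] no cell $(p',y-1)$ or $(p',y+2)$, with $p'$ adjacent to $p$, holds the other colour.
\end{itemize}
It sends all other clock configurations to zero. We let
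$$H=i\sum_{u,m}(f_{u,m}-f_{u,m}^\dagger)\otimes G_{u,m}.$$
\end{Def}
{\em Comment}. Cells have dimension at most $3q^2$. Each term has norm one, and acts within distance $2$ of $u$. There are no parameters besides the gates $K_u$.

\begin{Def}[Trains]
Fix an integer $\tau\geq1$. A {\em train} $z$ consists of one string $z_m(\cdot,w)$ for each $w$ and each $1\leq m\leq2\tau$. We extend it to all $m\in\Z$ by $z_{m+2\tau}=z_m-2L$. It is {\em legal} if
$$z_m(p)\geq z_{m+1}(p')+2$$
for all $m$ and all adjacent $p,p'$. A legal train determines a clock configuration $[z]$, which has a token whose colour is congruent to $m$ modulo $2$ at each $(p,z_m(p)\bmod2L)$. It also determines local times over $\Lambda$:
$$h_{(p,y)}(z)=\max\{m:z_m(p)>y\}.$$
\end{Def}

Trains form the basis of a tensor product of string spaces. Let $H_0$ be the sum of the Hamiltonians $H_{\rm str}$ of these strings, and let $\Pi$ project onto the legal trains. Given a unit vector $\phi\in\cK$, we define a linear map $E$ upon finite combinations of legal trains by
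$$E\ket{z}=\ket{[z]}\otimes W(h(z))\phi.$$

\begin{Pro}[Soundness]\label{pro:sound}
Let $z$ be legal. Then neighbouring local times differ by at most one, and $HE\ket{z}=E\,\Pi H_0\ket{z}$.
\end{Pro}
\noindent\textbf{Proof.} Let $(p,y)$ and $(p',y')$ be neighbours. If $z_m(p)>y$, then $z_{m-1}(p')\geq z_m(p)+2>y'$. This gives the first claim.

Next we match the moves of the tokens with those of the strings. Consider a token at $(p,y)$, with $0\leq y<2L$. There is a unique $m\in\Z$ such that $z_m(p)=y$. In the adjacent columns, string $m'$ lies at least $2|m-m'|$ away from height $y$. So the tokens tested by (i) can only belong to string $m$, and (i) is just Eq. (\ref{eq:flip}). The cell $(p,y+1)$ is empty, and no $(p',y-1)$ holds the other colour. Hence (ii) says that $z_{m-1}(p')\neq y+2$ for all adjacent $p'$, i.e. that the train is still legal once $z_m(p)$ is raised. Similarly, $f^\dagger$ lowers $z_m(p)$ from $y+1$ to $y$ exactly when Eq. (\ref{eq:flip}) holds and no $z_{m+1}(p')$ equals $y-1$, i.e. exactly when the result is a legal train.

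Finally we follow the data. If $u=(p,y)$ is idle, raising $z_m(p)$ changes no local time and applies no gate. Otherwise it changes only $h_u$, from $m-1$ to $m$. By the first claim, the neighbours of $u$ have local times at most $m$. So Proposition \ref{pro:update} says that $W$ gets multiplied by $G_{u,m}$, which is the gate that $H$ applies. Lowering undoes this, since $G_{u,m}^2=I$.~\hfill$\Box$\\

{\em Comment}. As in Margolus's model, the machine never computes anything wrong. Only its progress is uncertain.

\section{Simulation theorem}\label{sec:main}

We can now state the main result.

\begin{Th}[Parallel simulation]\label{th:main}
Let $0<\eps<1$ and $\ell=\lceil80\ln(n/\eps)\rceil$. Let $\tau\geq1$ be an integer with $(2\tau+1)\ell\leq L$, and let $t_1=2L/c\leq\pi L$. There are unit vectors $\chi_0,\chi_1,\ldots$ of the clock registers such that, for every automaton $U$, every unit vector $\phi\in\cK$ and every integer $0\leq j\leq L/\pi$,
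$$\big\|e^{-ijt_1H}(\chi_0\otimes\phi)-\chi_j\otimes\UU^{j\tau}\phi\big\|\leq\eps.$$
\end{Th}
\noindent\textbf{Proof.} Let ${\cal W}(t,s)$ be the span of the trains such that
$$|z_m(p)-(ct-m\ell)|\leq s$$
for all $p$ and all $1\leq m\leq2\tau$. We call this a {\em window}. The nominal heights of successive strings are at least $\ell$ apart, including those of $z_0$ and $z_1$. So all trains of ${\cal W}(t,\ell/3)$ are legal. The ranges allowed to the $2\tau$ strings are disjoint modulo $2L$, so $[z]$ determines $z$ among these trains. Hence $E$ is an isometry upon ${\cal W}(t,\ell/3)$. Notice also that $\ell/4+1\leq\ell/3$.

{\em Free motion.} Put each string $z_m(\cdot,w)$ in the state of Proposition \ref{pro:rigid}, translated by $-m\ell$. Call the product $\psi_0$, and let $\psi_t=e^{-itH_0}\psi_0$. There are at most $n/L$ strings, so $\|H_0\|\leq n$. Apply Proposition \ref{pro:rigid} with $s=\ell/8-3/2$, and take a union bound. For $0\leq t\leq L^2$, the component of $\psi_t$ outside of ${\cal W}(t,\ell/4-2)$ has norm at most
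$$\delta=\big(5nL^4e^{3/2-\ell/8}\big)^{1/2}\leq5\eps n^{-7/2}.$$
Here we used that $L^2\leq n$.

{\em Comparison.} For an integer $k$, let $P_k$ project onto ${\cal W}(k,\ell/4)$. One move of $H_0$ cannot lead from this window out of ${\cal W}(k,\ell/3)$. So Proposition \ref{pro:sound} gives $HEP_k=EH_0P_k$, and
$$(\partial_t+iH)\,EP_k\psi_t=iE\,[H_0,P_k]\,\psi_t.$$
Let $k\leq t\leq k+1$, with $t\leq L^2$. Since $c\leq1$, the window ${\cal W}(t,\ell/4-2)$ lies within ${\cal W}(k,\ell/4-1)$, where the commutator vanishes. The commutator also maps into ${\cal W}(k,\ell/3)$, where $E$ is an isometry. The right-hand side therefore has norm at most $2n\delta$. For the same reasons, replacing $P_k$ by $P_{k+1}$ at time $k+1$ changes $EP_k\psi_{k+1}$ by at most $2\delta$. Integrating, we get that for $t\leq L^2$,
$$\big\|e^{-itH}EP_0\psi_0-EP_{\lfloor t\rfloor}\psi_t\big\|\leq(n+1)(2n+2)\,\delta.$$

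{\em Readout.} Let $t=jt_1$, so that $t\leq L^2$ and $ct=2jL$. The vector $P_{\lfloor t\rfloor}\psi_t$ lies in ${\cal W}(t,\ell/3)$. Every train of this window satisfies
\begin{align*}
z_{2j\tau}&\geq2L-2\tau\ell-\ell/3\geq L,\\
z_{2j\tau+1}&\leq-\ell+\ell/3<0.
\end{align*}
That is, all its tokens are in the idle half, and all local times equal $2j\tau$. Hence
$$EP_{\lfloor t\rfloor}\psi_t=\chi'_j\otimes\UU^{j\tau}\phi,$$
where $\chi'_j$ depends upon neither $U$ nor $\phi$, and has norm between $1-\delta$ and $1$. Let $\chi_j$ be its normalization. This adds at most $2\delta$ to the error. The total is at most $7n^2\delta\leq35\eps n^{-3/2}\leq\eps$, since $n\geq16$.~\hfill$\Box$

\begin{Cor}[Logarithmic slowdown]
Let $L\geq6\ell$, and let $\tau$ be as large as allowed. For every $j\leq L/\pi$, the machine performs $T=j\tau$ steps of $U$, to error $\eps$, in time at most $4\pi\ell T$. It thus applies $\Omega(n/\log(n/\eps))$ gates per unit time.
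\end{Cor}
\noindent\textbf{Proof.} We have $\tau\geq L/(2\ell)-3/2\geq L/(4\ell)$, so $t_1\leq4\pi\ell\tau$. If the mirrors start in a product with the data they stay so, and the data undergo $U^T$.~\hfill$\Box$

\section{Conserved rates}\label{sec:rates}

Margolus's one-dimensional machine has no logarithm and no time limit, because its rate is conserved. We now show that bounded couplings cannot achieve this for $D\geq2$, whatever the design. All we retain of a design is that its cells have local times, and that neighbours cannot drift far apart. Only the differences between local times need be observable.

\begin{Def}[Hamiltonian computer]\label{def:computer}
Consider a connected graph of bounded degree, with $n$ vertices and diameter $d>2r$. A {\em Hamiltonian computer} of range $r$ and lag $B$ over this graph is a finite-dimensional Hilbert space, together with:
\begin{itemize}
\item[$\bullet$] commuting Hermitian {\em lags} $g_{uv}$, such that $g_{uv}+g_{vw}=g_{uw}$, and $\|g_{uv}\|\leq B$ along edges;
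\item[$\bullet$] a Hamiltonian $H=\sum_uH_u$, with Hermitian terms of norm at most one. The term $H_u$ commutes with $g_{vw}$ when both $v$ and $w$ are further than $r$ from $u$, and with $H_v$ when $v$ is further than $2r$.
\end{itemize}
A {\em charge} of range $r'$ is a sum $Q=\sum_uQ_u$ of Hermitian terms of norm at most one, such that $[H,Q]=0$, and $[Q_u,H_v]=0$ when $v$ is further than $r'$ from $u$.
\end{Def}
{\em Comment}. One should read $g_{uv}$ as $h_u-h_v$. The space need not be a tensor product: any sector preserved by the terms and the lags will do. Margolus's machines are examples. So is the legal sector of Definition \ref{def:H}, up to rescaling, once the idle half is folded onto $\Lambda$.

\begin{Def}[Rate]
Let $N_o=\sum_vg_{vo}$. The {\em rate} is $V=\sum_uV_u$, where $V_u=i[H_u,N_o]$ for any $o$ further than $r$ from $u$.
\end{Def}
\noindent\textbf{Soundness.} This is the time derivative of the total number of ticks, $\sum_vh_v$. The choice of $o$ does not matter, because $N_o-N_{o'}=n\,g_{o'o}$. Choose $o$ at distance $r+1$ from $u$. Only those $g_{vo}$ with $v$ within $r$ of $u$ contribute. So $\|V_u\|$ is bounded by a constant, and $V_u$ commutes with $H_v$ when $v$ is further than $2r+1$ from $u$.\\

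Below, $C$ stands for constants that depend only upon $r$, $r'$, $B$ and the degree, and $S$ is the von Neumann entropy. The argument is in the spirit of Bloch's theorem on persistent currents \cite{Bohm}, but it pins a cell instead of twisting a phase.

\begin{Th}[Halting is cheap]\label{th:halt}
For every state $\rho$ of a Hamiltonian computer there is a state $\bar\rho$ such that $S(\bar\rho)\geq S(\rho)$, and
$$|\trace(\bar\rho V)|\leq C\sqrt{nd},\qquad|\trace((\bar\rho-\rho)Q)|\leq C\sqrt{nd}$$
for every charge $Q$ of range $r'$.
\end{Th}
\noindent\textbf{Proof.} Fix a vertex $o$. Let $P$ be the sum of the $H_u$ with $u$ within $r$ of $o$, and let $H'=H-P$. Under $H'$, the cell $o$ never ticks. Let $t=\sqrt{nd}$ and
$$\bar\rho=\frac1t\int_0^te^{-isH'}\rho\,e^{isH'}\,ds.$$
By concavity, $S(\bar\rho)\geq S(\rho)$.

The operators $V$ and $i[H',N_o]$ differ only by the $V_u$ with $u$ within $r$ of $o$. The second is the time derivative of $N_o$ under $H'$, and $\|N_o\|\leq Bnd$. Hence
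$$|\trace(\bar\rho V)|\leq2Bnd/t+C.$$
On the other hand $[H',Q]=-[P,Q]$ has norm at most $C$, because only boundedly many $Q_u$ fail to commute with $P$. So the mean of $Q$ moves by at most $Ct$.~\hfill$\Box$

\begin{Cor}[No conserved rate]\label{cor:norate}
If $[H,V]=0$, then $\|V\|\leq C\sqrt{nd}$. More generally, if $V\geq\alpha Q+\gamma I$ for some charge $Q$ and reals $\alpha,\gamma$, then $\alpha Q+\gamma I\leq C(1+|\alpha|)\sqrt{nd}\,I$.
\end{Cor}
\noindent\textbf{Proof.} For any $\rho$, the mean of $\alpha Q+\gamma I$ exceeds its mean in $\bar\rho$ by at most $C|\alpha|\sqrt{nd}$, and the latter is at most $\trace(\bar\rho V)$. If $[H,V]=0$, then $V/C$ is itself a charge, and the two bounds of the theorem add up to a bound upon $|\trace(\rho V)|$.~\hfill$\Box$\\

Over a $D$-dimensional array this is $O(L^{-(D-1)/2})$ per cell. The bound is harmless for $D=1$, and tends to zero for all $D\geq2$.

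The proof used that a pinned cell exerts only a bounded force upon the others. This hypothesis is needed. To see why, let the local times be real, and confine them to
$$\Omega=\{h\in\R^\Lambda:|h_u-h_v|<\tfrac12\textrm{ for all neighbours }u,v\}.$$

\begin{Def}[Rotor machine]
Let $\Phi(h)=\prod\cos^2\pi(h_u-h_v)$, the product being over pairs of neighbours. Over $L^2(\Omega)\otimes\cK$, let
$$\nabla_u=\partial_u+iA_u(h_u)-\partial_u\ln\Phi.$$
We define $H_{\rm rot}=\frac12\sum_u\nabla_u^\dagger\nabla_u$ as the Friedrichs extension from smooth, compactly supported functions. We write $\Sigma$ for the unitary that adds $2$ to all local times.
\end{Def}
{\em Comment}. Each term is non-negative, and involves only the neighbours of $u$. Its coefficients depend upon the local times only modulo $2$. Physically, then, each cell holds one rotor, and $\Sigma$ merely records that all rotors have made one more turn.

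\begin{Th}[Rotors]\label{th:rotor}
The rate $i[H_{\rm rot},\sum_uh_u]$ is conserved. Moreover, for every speed $v>0$ there is an isometry $J:\cK\to L^2(\Omega)\otimes\cK$ such that, for every integer $T\geq0$ and $t=2T/v$,
$$\big\|e^{-itH_{\rm rot}}J-e^{i\alpha}\,\Sigma^TJ\,\UU^T\big\|\leq\frac{t}{4n}$$
for some phase $\alpha$. Unit vectors in the image of $J$ have mean energy $nv^2/2+1/(8n)$.
\end{Th}
\noindent\textbf{Proof.} We have $\partial_uW=-iA_uW$ throughout $\Omega$. Indeed, both sides vanish unless $h_u\in[m-\frac23,m-\frac13]$ for some $m$, and then Proposition \ref{pro:update} applies. Hence $\nabla_u(\Phi W\xi)=\Phi W\partial_u\xi$. The map $\xi\mapsto\Phi W\xi$ is unitary from $L^2(\Omega,\Phi^2)\otimes\cK$, and it turns the quadratic form of $H_{\rm rot}$ into $\frac12\int\sum_u\|\partial_u\xi\|^2\Phi^2$.

Let $\bar h$ be the mean of the $h_u$, and let $p=-i\sum_u\partial_u$ be its momentum. Then $\Omega=\R\times\Omega_0$, where the bounded polytope $\Omega_0$ describes $h-\bar h$. Since $\Phi$ does not depend upon $\bar h$, the Hamiltonian splits as $p^2/2n+H_{\rm rel}$, with $H_{\rm rel}$ acting over $\Omega_0$. The rate is $i[p^2/2n,n\bar h]=p$, which is conserved.

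Constant functions lie in the kernel of $H_{\rm rel}$. Indeed, cutting one off within $\eta$ of the boundary costs a squared gradient of $O(\eta^{-2})$, in a region where $\Phi^2=O(\eta^4)$. So let $f(\bar h)=(2\pi)^{-1/4}e^{-\bar h^2/4}$, and define, up to a normalizing constant,
$$(J\phi)(h)=e^{inv\bar h}f(\bar h)\,\Phi(h)W(h)\phi.$$
Up to a phase, the evolution replaces $f$ by $e^{-itp^2/2n}f$, translated by $vt=2T$. Since $W(h-2T)\UU^T=W(h)$, the translation alone gives $\Sigma^TJ\UU^T\phi$, again up to a phase. The error is at most $t\|p^2f\|/2n=\sqrt3\,t/8n$. The mean energy follows from $\|pf\|^2=\frac14$.~\hfill$\Box$

\section{Summary and future work}\label{sec:summary}

We asked whether a closed system with local interactions can update all of its cells in parallel, in dimension two or more. The commuting gates reduced this to building a clock that keeps successive layers apart, with no need for any order within a layer. A train of independent strings is such a clock. It takes three states per cell, and costs one logarithm in speed. A conserved rate proportional to $n$, as in Margolus's one-dimensional solution, turned out to be impossible with bounded couplings, and possible with rotors.

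We leave two questions open:
\begin{itemize}
\item Theorem \ref{th:halt} rules out conservation laws as a way of removing the logarithm. It does not rule out some special initial state that runs at a constant speed forever, unprotected by any charge. We do not know whether finite cells admit such a state.
\item The clock state of Theorem \ref{th:main} does not depend upon the program or the data, but it is entangled along each string, and we control it only up to time $L^2$. Could a product state do as well? Could it do so for exponentially long?
\end{itemize}

\section{Autonomous computing landscape}\label{sec:landscape}

\noindent{\em Hamiltonian cellular automata} \cite{VollbrechtCirac,NagajWocjan} show that a translation-invariant Hamiltonian on a line can be universal. Their aim is a polynomial overhead with small cells. Here the overhead itself is the issue, and the geometry of the automaton is kept.

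{\em Single strings} drive the two-dimensional computers of Janzing \cite{Janzing}, of Gosset, Terhal and Vershynina \cite{GTV}, and of Lloyd and Terhal \cite{LloydTerhal}. The idea of a free-fermion string that triggers gates as it sweeps a plane comes from these works. There, the string carries the data, so that the simulated circuit is one-dimensional and $O(L)$ gates are in progress at any time. Here the data stay put, and $n/(L\ell)$ strings or so pass over them at once.

{\em Large local clocks} offer another route. Finite-dimensional clocks can be made exponentially accurate in their dimension \cite{WSO}. Mooney {\em et al.} \cite{Mooney} remove the time dependence of a general local Hamiltonian without any slowdown, using a polylogarithmic number of ancilla qubits per site. Their result covers more dynamics than ours, but the hardware grows with the size, duration and precision of the computation. In Theorem \ref{th:main} only the initial state does.

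{\em Digital physics} raises the problem of generating a cellular automaton from a Hamiltonian that is both local and bounded below \cite{tHooft}. Without extra degrees of freedom, locality alone can already fail \cite{ZFFM}. Theorems \ref{th:main} and \ref{th:rotor} meet both demands approximately, at the price of a mirror and a clock, and at a positive energy density.

{\em Dissipative automata} can compute autonomously in two dimensions, and even correct their own errors \cite{DST}. They rely upon an environment that absorbs entropy. The machines of this paper have none, and we make no claim about their tolerance to noise.

\end{document}
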